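# Mark functions at all times: a one-lineage criterion and the exact condition for Cannings genealogies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kliem and Löhr gave sufficient conditions for a limit of evolving genealogies to have a mark function at all times. For a large class of population models we reduce this question to one ancestral lineage, sampled at one fixed time. Left limits always have mark functions, and only the common jump times of the genealogy and of that lineage need checking. For dust-free Cannings models with bounded selection and general Markov mutation, we then give a necessary and sufficient condition, which involves only the mutation process. For Feller mutation we also prove that limit points exist, and all of them have mark functions at all positive times.

## 1. Introduction

Let $(I,d)$ be a complete separable metric space, with $d\le1$ without loss of generality. A marked metric measure space $\mathcal X=(E,r,\mu)$ is a complete separable metric space with a finite measure $\mu$ on $E\times I$. It *has a mark function* if $\mu$ is concentrated on the graph of a measurable map $E\to I$.

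Write $|\mathcal X|$ for the total mass, $\mathbb M$ for the space of these objects with the marked Gromov-weak topology [2], and $\mathbb M^{\rm fct}$ for the subset with mark functions. This subset is not closed. So for limits of finite populations one must ask whether genealogical distance zero still implies equal types, at all times simultaneously.

### Previous results

The best general results I know are those of Kliem and Löhr [13]. They characterise the deterministic limits that lie in $\mathbb M^{\rm fct}$. For processes they give two sufficient conditions. One needs an estimate that holds simultaneously for all times (Theorem 3.9). The other needs fixed-time estimates quantitatively compatible with a path modulus (Theorem 3.11). They deduce that mark functions exist at all positive times for:

* the tree-valued Fleming–Viot process with mutation and selection of [3] (Theorem 4.3, repairing a proof in [4]);
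* limit points, if any exist, of *neutral* dust-free $\Lambda$-Cannings models (Theorem 4.4).

In both cases mutation has bounded jump rate. Selection is treated only for binary resampling, by a Girsanov transform.

Greven, Sun and Winter [9] obtain mark functions for neutral interacting Fleming–Viot processes with rate-one migration. Gufler [10] constructs neutral tree-valued $\Xi$-Fleming–Viot processes without mutation and proves invariance principles for them. The construction with multiple mergers and mutation announced in [13] is still cited as in preparation in [8].

### What is new

1. **Theorem 1** is a criterion for population models that needs no rates, no second moments and no estimate uniform in time.
2. **Theorem 2 and Corollary 3** replace Theorems 4.3 and 4.4 of [13] by an equivalence. They allow simultaneous multiple mergers, discrete or continuous time, history-dependent selection, and mutation with unbounded or infinite jump rate or with diffusion.
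3. **Theorem 4** proves that limit points exist and have mark functions at all positive times, for instance for every Feller mutation process. Uniqueness of limit points is not claimed.

The proofs use several known ideas. The functional in Section 3 is a variant of Eder's modulus of continuity for measures [6]. Following a sampled lineage is the idea behind spine and lookdown methods [16, 5]. Potential ancestral lines come from the ancestral selection graph [15].

Throughout, $D(E)$ is the Skorokhod space of càdlàg paths $[0,\infty)\to E$. Pseudometric spaces are identified with their quotients. Probability spaces are complete, so suprema over time of jointly measurable functions are measurable.

## 2. Results

### 2.1 The one-lineage criterion

A *population model* consists of the following objects, adapted to a filtration $(\mathcal F_t)$ satisfying the usual conditions.

* Finite non-empty sets $U_t\subset\mathbb N$ and ancestor maps $a_{s,t}:U_t\to U_s$, $s\le t$, with $a_{q,s}\circ a_{s,t}=a_{q,t}$. There is a locally finite set of event times, and $a_{s,t}$ is the identity if $(s,t]$ contains none of them.
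* Types $\kappa_t(x)\in I$ and probability weights $p_t(x)$ on $U_t$, càdlàg in $t$.
* A total mass $m_t\ge0$ and a pseudometric $r_t$ on $U_t$ such that
$$r_t(x,y)\ge t-s\quad\text{whenever }a_{s,t}(x)\ne a_{s,t}(y).\tag{1}$$

The usual genealogical distance satisfies (1). Let $X_t\in\mathbb M$ be $(U_t,r_t)$ with mass $m_tp_t(x)$ at $(x,\kappa_t(x))$. We assume that $X$ is càdlàg.

Fix $T>0$ and sample an individual $\xi$ from $p_T$. The *sampled lineage* is the type path
$$Y_t=\kappa_{t\wedge T}\big(a_{t\wedge T,T}(\xi)\big).$$

A sequence of models, indexed by $n$, is *persistent* if for every $\eta>0$ there is $c(\eta)>0$ with the following property. For all large $n$, all stopping times $\tau\le T$ and all $\mathcal F_\tau$-measurable sets $A\subset U_\tau$,
$$\mathbb E\,p_\tau(A)\ge\eta\quad\Longrightarrow\quad\mathbb P\big(a_{\tau,T}(\xi)\in A\big)\ge c(\eta).\tag{2}$$
If the frequencies of families are martingales, this holds with $c(\eta)=\eta$.

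**Theorem 1.** *Consider a persistent sequence of population models with $(X^n,Y^n)\Rightarrow(X,Y)$ in $D(\mathbb M)\times D(I)$.*

*(a) Almost surely, $X_{t-}\in\mathbb M^{\rm fct}$ for all $t\in(0,T]$.*

*(b) Almost surely $X_t\in\mathbb M^{\rm fct}$ for all $t\in(0,T)$ if and only if, almost surely, $X_t\in\mathbb M^{\rm fct}$ at every $t\in(0,T)$ at which both $X$ and $Y$ jump.*

In particular, there are no exceptional times in $(0,T)$ if $X$ or $Y$ is continuous.

### 2.2 Cannings models with selection and mutation

The population is $[N]=\{1,\dots,N\}$, and each individual has mass $1/N$.

**Reproduction.** The event times form either a Poisson process of rate $\lambda_N$ or the grid $\lambda_N^{-1}\mathbb N$, where $\lambda_N\to\infty$. At each event we draw an independent copy of a random table $(\pi(x),\Pi(x))_{x\in[N]}$ with $\pi(x)\in\Pi(x)\subset[N]$. Its law is invariant under relabelling of $[N]$.

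We call $\pi(x)$ the *default parent* of $x$ and $\Pi(x)$ its set of *potential parents*. We say that $x$ is *hit* if $|\Pi(x)|>1$. Let $G$ denote the collection of all event times and tables.

**Selection.** The actual parent of $x$ is chosen from $\Pi(x)$ by an arbitrary measurable rule. The rule may use the whole history of the population up to the present, and independent randomisation.

**Mutation.** Let $Z^N$ be a càdlàg Markov process in $I$, possibly time-inhomogeneous, with a Borel family of laws $\mathbb P^N_{s,u}$. Offspring start with the current type of their parent. Between events, types evolve independently according to these laws. In discrete time, one lets the mutation chain jump between reproduction times.

**Distances and initial state.** The initial distances and types $(r_0,\kappa_0)$ are exchangeable and independent of $G$, and $Z^N_0$ has the law of $\kappa_0(1)$. The distance at time $t$ is twice the time back to the most recent common ancestor. If there is none, it is $2t$ plus the distance of the ancestors at time $0$. This defines the process $X^N$.

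Choose an individual uniformly at time $t$. Let $f_{s,t}$ be the fraction of the population at time $t$ that has the same default ancestor at time $s$ as this individual. We make three assumptions.

**(H1)** We have
$$\lim_{h\downarrow0}\limsup_N\sup_{0\le t-s\le h}\mathbb Ef_{s,t}=0,\qquad \lim_{\rho\downarrow0}\limsup_N\sup_{t-s\ge h}\mathbb P(f_{s,t}<\rho)=0\quad\text{for each }h>0 .$$

**(H2)** There is $\alpha<\infty$ such that $\lambda_N\,\mathbb E(|\Pi(1)|-1)\le\alpha$ for all $N$.

**(H3)** For all $T,\eta>0$, $\lim_{\delta\downarrow0}\limsup_N\mathbb P(w'(Z^N,\delta,T)>\eta)=0$. Here $w'$ is the Skorokhod modulus [7, §3.6].

Condition (H1) holds whenever the default genealogies converge to a dust-free $\Xi$-coalescent [17, 18]. Indeed, $\mathbb Ef_{0,h}^k$ is the probability that $k+1$ independent samples share a default ancestor. So $f_{0,h}$ converges in law to the frequency of the block containing $1$ at time $h$. This frequency has mean $O(h)$ and is a.s. positive in the dust-free case. Monotonicity in the number of events gives the suprema.

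Condition (H3) holds if $(Z^N)$ is tight in $D(I)$.

For $0\le q\le t-\delta$, define
$$v^N_\delta(q,u,t)=\mathbb E\,d(Z_t,Z'_t).$$
Here $Z,Z'$ are two copies of the mutation process that start in $u$ at time $q$, coincide up to time $t-\delta$, and evolve independently afterwards.

**Theorem 2.** *Assume (H1)–(H3). Let $X^N\Rightarrow X$ in $D(\mathbb M)$ along a sequence of $N$, to which all limits refer. Then almost surely $X_{t-}\in\mathbb M^{\rm fct}$ for all $t>0$. Moreover,*
$$\mathbb P\big(X_t\in\mathbb M^{\rm fct}\text{ for all }t>0\big)=1$$
*if and only if, for all $0\le q<q'\le T$,*
$$\lim_{\delta\downarrow0}\ \limsup_N\ \mathbb E\sup_{t\in[q',T]}v^N_\delta(q,Z^N_q,t)=0.\tag{U}$$

Condition (U) involves neither reproduction nor selection. For a fixed mutation process it takes a simple form.

**Corollary 3.** *Let $Z^N=Z$ be any càdlàg Markov process whose transition laws and initial law do not depend on $N$. Then (H3) holds, and (U) is equivalent to:*

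**(U\*)** *For every $q\ge0$ and almost every $u$ under the law of $Z_q$, the following holds for every $t>q$: under $\mathbb P_{q,u}$, the variable $Z_t$ is a.s. a measurable function of $(Z_s)_{q\le s<t}$.*

Recall Aldous' condition [1]: for every $T$,
$$\lim_{\delta\downarrow0}\limsup_N\ \sup_{\tau\le T,\ 0\le h\le\delta}\mathbb E\,d(Z^N_\tau,Z^N_{\tau+h})=0,\tag{A}$$
where $\tau$ ranges over stopping times of $Z^N$. By right-continuity it suffices to consider finitely valued $\tau$.

**Theorem 4.** *Assume (H1), (H2) and (A).*

*(a) Conditions (H3) and (U) hold. Hence every limit point of $(X^N)$ a.s. has a mark function at all positive times.*

*(b) If also $(Z^N)$ is tight in $D(I)$ and $(X^N_0)$ is tight in $\mathbb M$, then $(X^N)$ is tight in $D(\mathbb M)$.*

Mutation at bounded rate satisfies (A). The selection mechanism of [3] is obtained by adding events with $\Pi(x)=\{x,y\}$ at rate $\alpha/N$ per ordered pair. Thus part (a) contains Theorems 4.3 and 4.4 of [13]. Both parts apply to any conservative Feller mutation process, and to rescaled random walks converging to a Lévy process.

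## 3. Measuring the lack of a mark function

For $\mathcal X=(E,r,\mu)$ and $\delta>0$, put
$$\varphi_\delta\big((x,u),(y,w)\big)=d(u,w)\Big(1-\frac{r(x,y)}\delta\Big)^+,\qquad \Delta_\delta(\mathcal X)=\sup_\omega\int\varphi_\delta\,d\omega .$$
The supremum is over *self-couplings* of $\mu$, that is, measures on $(E\times I)^2$ with both marginals equal to $\mu$. Clearly $\Delta_\delta(\mathcal X)\le|\mathcal X|$, and $\Delta_\delta$ is non-decreasing in $\delta$. Let $\Delta_0=\inf_{\delta>0}\Delta_\delta$.

**Lemma 5** (compare [6]).

*(i) For $\delta>0$, $\Delta_\delta$ is continuous on $\mathbb M$.*

*(ii) $\Delta_0(\mathcal X)=0$ if and only if $\mathcal X\in\mathbb M^{\rm fct}$.*

*(iii) If $\mathcal X_n\to\mathcal X$ and $\delta_n\to0$, then $\limsup_n\Delta_{\delta_n}(\mathcal X_n)\le\Delta_0(\mathcal X)$.*

*Proof.* (i) By homogeneity and the bound by the total mass, it suffices to treat probability measures. Embed a convergent sequence in a common space so that $\mu_n\to\mu$ weakly [2, Lemma 3.4]. Couple $\mu_n$ and $\mu$ so that the mean of $(r+d)\wedge1$ tends to zero.

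Gluing this coupling to both coordinates turns self-couplings of $\mu$ into self-couplings of $\mu_n$, and conversely. Since $\varphi_\delta$ is bounded and Lipschitz, its integral changes by $o(1)$, uniformly in the self-coupling.

(ii) The self-couplings form a weakly compact set. Hence the sets $\{\omega:\int\varphi_\delta\,d\omega\ge\Delta_0\}$ are non-empty, compact and nested, and they have a common element. It follows that
$$\Delta_0(\mathcal X)=\max_\omega\int d(u,w)\mathbf 1_{\{x=y\}}\,d\omega .$$
This vanishes if there is a mark function. Otherwise, it is positive for the coupling that takes $x=y$ and draws two conditionally independent marks.

(iii) By (i) and monotonicity, the upper limit is at most $\Delta_\delta(\mathcal X)$ for every $\delta>0$. ∎

We use a standard property of Skorokhod convergence [7, §§3.5–3.6].

**(S)** If $x^n\to x$ in $D(E)$ and $t_n\to t$, then every subsequence of $x^n_{t_n}$ has a further subsequence converging to $x_t$ or to $x_{t-}$. Conversely, each of $x_t$ and $x_{t-}$ is the limit of $x^n_{t_n}$ for some $t_n\to t$.

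**Proposition 6.** *Let $X^n\Rightarrow X$ be arbitrary processes in $D(\mathbb M)$. Then almost surely $X_t,X_{t-}\in\mathbb M^{\rm fct}$ for all $t>0$ if and only if, for all $0<a\le b$,*
$$\lim_{\delta\downarrow0}\limsup_n\mathbb E\Big[1\wedge\sup_{t\in[a,b]}\Delta_\delta(X^n_t)\Big]=0.\tag{3}$$

*Proof.* By Skorokhod's representation theorem, assume almost sure convergence. Put $J_t=\Delta_0(X_t)\vee\Delta_0(X_{t-})$. If $\delta_k\to0$ and $n_k\to\infty$, then (S) and Lemma 5(iii) give
$$\limsup_k\sup_{t\in[a,b]}\Delta_{\delta_k}(X^{n_k}_t)\le\sup_{t\in[a,b]}J_t .$$
So $J\equiv0$ implies (3). Conversely, (S) and Lemma 5(i) give, for each $\delta>0$,
$$\sup_{t\in(a,b)}J_t\le\liminf_n\sup_{t\in[a,b]}\Delta_\delta(X^n_t).$$
Now apply Fatou's lemma. ∎

In a population model, (1) shows that $\varphi_\delta$ vanishes on pairs with different ancestors at a time $s\le t-\delta$. The triangle inequality therefore gives, for every map $g:U_s\to I$,
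$$\Delta_\delta(X_t)\le2m_t\sum_{x\in U_t}p_t(x)\,d\big(\kappa_t(x),g(a_{s,t}(x))\big),\qquad s\le t-\delta.\tag{4}$$

## 4. Proof of Theorem 1

Let $R(s,t)$ be the sum in (4) for $g=\kappa_s$. It is defined for all $t\ge s$ and is right-continuous in $t$. For $\eta>0$ put
$$A(s,t)=\big\{x\in U_t:\ d\big(\kappa_t(x),\kappa_s(a_{s,t}(x))\big)\ge\eta\big\}.$$
Since $d\le1$, we have for $s\le t\le T$
$$R(s,t)\ge2\eta\ \Rightarrow\ p_t(A(s,t))\ge\eta,\qquad a_{t,T}(\xi)\in A(s,t)\ \Leftrightarrow\ d(Y_s,Y_t)\ge\eta.\tag{5}$$

**Part (a).** Fix $\eta>0$. In the $n$-th model, define stopping times by
$$\tau^n_0=0,\qquad\tau^n_{k+1}=T\wedge\inf\{t\ge\tau^n_k:R(\tau^n_k,t)>2\eta\}.$$
We claim that
$$\lim_{K\to\infty}\limsup_n\mathbb P(\tau^n_K<T)=0.\tag{6}$$

For a path $y$, let $O(y)$ be the largest number of non-overlapping intervals $[s,t]\subset[0,T]$ with $d(y_s,y_t)\ge\eta$. This number is bounded on compact subsets of $D(I)$, so the variables $O(Y^n)$ are tight.

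Suppose that $\mathbb P(\tau^n_K<T)\ge\varepsilon$. On this event, right-continuity gives $R(\tau^n_{k-1},\tau^n_k)\ge2\eta$ for every $k\le K$. By (5) and persistence, if $n$ is large then
$$\mathbb P\big(d(Y^n_{\tau^n_{k-1}},Y^n_{\tau^n_k})\ge\eta\big)\ge c(\varepsilon\eta),\qquad1\le k\le K .$$
Averaging over $k$ yields
$$c(\varepsilon\eta)\le\mathbb E\big[1\wedge (O(Y^n)/K)\big].$$
The right side tends to zero as $K\to\infty$, uniformly in $n$. This proves (6).

Pass to a subsequence and a Skorokhod representation in which $X^n\to X$ and $\tau^n_k\to\tau_k$ for all $k$, almost surely. By (6), almost surely $\tau_k=T$ for large $k$.

Given $t\in(0,T]$, choose $k$ with $\tau_k<t\le\tau_{k+1}$, and choose $0<\delta<t-\tau_k$. Let $s\in(\tau_k+\delta,t)$ be a continuity point of $X$. For large $n$ we have $\tau^n_k+\delta\le s<\tau^n_{k+1}$, so (4) gives $\Delta_\delta(X^n_s)\le4\eta|X^n_s|$. Letting $n\to\infty$ and then $s\uparrow t$, we obtain
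$$\Delta_0(X_{t-})\le\Delta_\delta(X_{t-})\le4\eta|X_{t-}| .$$
This holds almost surely for all $t\in(0,T]$ at once. Let $\eta\downarrow0$ along a sequence.

**Part (b).** One implication is trivial. For the other, suppose that with positive probability $X_t\notin\mathbb M^{\rm fct}$ for some $t\in(0,T)$. Then there are $0<a<b<T$, $M<\infty$ and $\eta>0$ with
$$\mathbb P\big(\exists t\in(a,b):\ |X_t|<M,\ \Delta_0(X_t)>4M\eta\big)>\eta .$$
The paths that visit a given open set during $(a,b)$ form an open subset of $D(\mathbb M)$. Apply the portmanteau theorem for each fixed $\delta$ and diagonalise. This gives $\delta_n\to0$ such that, for large $n$,
$$\mathbb P\big(\exists t\in(a,b):\ |X^n_t|<M,\ \Delta_{\delta_n}(X^n_t)>4M\eta\big)>\eta .$$

Let $\tau_n$ be the infimum of these $t$, or $T$ if there is none. On $\{\tau_n<T\}$, right-continuity gives $|X^n_{\tau_n}|\le M$ and $\Delta_{\delta_n}(X^n_{\tau_n})\ge4M\eta$. By (4), $R(\tau_n-\delta_n,\tau_n)\ge2\eta$ on this event.

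Apply persistence to the set that equals $A(\tau_n-\delta_n,\tau_n)$ on $\{\tau_n<T\}$ and is empty otherwise. By (5), the event
$$\exists t\in[a,b]:\quad\Delta_{\delta_n}(X^n_t)\ge4M\eta\quad\text{and}\quad d(Y^n_{t-\delta_n},Y^n_t)\ge\eta\tag{7}$$
has probability at least $c(\eta^2)$.

Event (7) depends only on $(X^n,Y^n)$. In a Skorokhod representation of these pairs, it occurs for infinitely many $n$ with probability at least $c(\eta^2)$. When it does, let $t$ be an accumulation point of the corresponding times.

By (S), $Y$ jumps at $t$. By (S) and Lemma 5, one of $X_t$ and $X_{t-}$ has no mark function. Part (a) excludes $X_{t-}$. So, with positive probability, $X_t\notin\mathbb M^{\rm fct}$ at a common jump time of $X$ and $Y$. ∎

## 5. Potential ancestral lines

We now consider the Cannings models, and often omit the index $N$. Take $N$ so large that $\lambda_N\ge1\vee2\alpha$, and put
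$$C_T=e^{\alpha(T+1)},\qquad c_T=C_T^{-2}.$$

Let $\Gamma_t$ be the set of *potential lines* up to time $t$. These are the right-continuous paths $\gamma:[0,t]\to[N]$ that are constant between events and satisfy $\gamma(s-)\in\Pi(\gamma(s))$ at each event time $s$. A *default line* uses only default parents.

Given $G$ and the initial state, run the mutation process along the forest of potential lines. Thus $\gamma$ carries a path $Z^\gamma$ starting from $\kappa_0(\gamma(0))$. Lines that agree on $[0,s)$ share their type path on $[0,s]$. Once two lines have separated they evolve independently, even if they later visit the same label.

Applying the selection rule successively picks $N$ *actual* lines from $\Gamma_t$, and this realises the model. A default line that is never hit is actual.

Let $\mathcal F_t$ be generated by the initial state, the randomisation of the rule, and $G$ and all type paths up to time $t$. We use three facts.

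**(F1)** Given $G$, each $Z^\gamma$ has the law of $Z^N$, and it is Markov with respect to $\mathcal F_t\vee\sigma(G)$.

This follows from the construction and the exchangeability of the initial state.

**(F2)** Let $w\ge0$ be bounded $\mathcal F_s$-measurable weights on $\Gamma_s$. Then $W_t=N^{-1}\sum_{\gamma\in\Gamma_t}w(\gamma|_{[0,s]})$, $t\ge s$, is a submartingale, and
$$\mathbb EW_t\le e^{\alpha(t-s+1/\lambda_N)}\mathbb EW_s,\qquad\mathbb P\Big(\sup_{s\le t\le T}W_t>\varepsilon\Big)\le\frac{C_T\,\mathbb EW_s}\varepsilon .$$

Indeed, by relabelling invariance, the mean number of continuations of a line at an event is $\mathbb E|\Pi(1)|\in[1,1+\alpha/\lambda_N]$. The last bound is Doob's inequality. In particular, $\mathbb E|\Gamma_T|\le C_TN$.

**(F3)** Let $\gamma$ be the default line of a uniform individual at time $T$. It is hit in $(s,t]$ with probability at most $\alpha(t-s+1/\lambda_N)$. For stopping times $\tau\le T$ and $x\in[N]$,
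$$\mathbb P(\gamma(\tau)=x\mid\mathcal F_\tau)=\frac1N,\qquad\mathbb P\big(\gamma(\tau)=x,\ \gamma\text{ is not hit in }(\tau,T]\ \big|\ \mathcal F_\tau\big)\ge\frac{c_T}N .$$

Indeed, the tables after $\tau$ are fresh independent copies, so by invariance neither probability depends on $x$. At each event the line is hit independently, with probability at most $\alpha/\lambda_N\le1/2$.

Facts (F2) and (F3) also hold for the usual augmentation of the filtration. By (F3), the models are persistent with $c(\eta)=c_T\eta$. By (F1) and (F2), for measurable $F\ge0$,
$$\mathbb EF(Y^N)\le\mathbb E\frac1N\sum_{\gamma\in\Gamma_T}F(Z^\gamma_{\cdot\wedge T})\le C_T\,\mathbb EF(Z^N_{\cdot\wedge T}).\tag{8}$$

Let $NB_{s,t}$ be the largest number of extensions to time $t$ of a single line in $\Gamma_s$. It is at most the size of the largest default family from $s$ to $t$, plus the total number of non-default lines on $[s,t]$. The sum of the squared frequencies of the default families has mean $\mathbb Ef_{s,t}$. Hence
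$$\mathbb EB_{s,t}\le(\mathbb Ef_{s,t})^{1/2}+e^{\alpha(t-s+1/\lambda_N)}-1.\tag{9}$$

Finally, we record three properties of $v$. If $\zeta$ is an $I$-valued function of $(Z_s)_{q\le s\le t-\delta}$, the triangle inequality gives
$$v_\delta(q,u,t)\le2\,\mathbb E_{q,u}\,d(Z_t,\zeta).\tag{10}$$
Comparing both copies with a third one that separates from them at time $t-\ell$ gives
$$v_\delta(q,u,t)\le2v_\ell(q,u,t),\qquad\delta\le\ell\le t-q.\tag{11}$$
By measurable selection,
$$\mathbb E\sup_{t\in[q',T]}v_\delta(q,Z_q,t)=\sup_S\mathbb E\,v_\delta(q,Z_q,S(Z_q)),\tag{12}$$
where $S$ ranges over the Borel maps $I\to[q',T]$.

## 6. Proof of Theorem 2

### 6.1 Left limits

Let $(u_j)$ be dense in $I$. The map $u\mapsto(d(u,u_j))_j$ is a 1-Lipschitz injection into the compact space $\bar I=[0,1]^{\mathbb N}$ with metric $\sum_j2^{-j}|x_j-y_j|$. We indicate images under this map by a bar. The induced map $\mathcal X\mapsto\bar{\mathcal X}$ is continuous and does not increase $\Delta_\delta$. By injectivity, $\bar{\mathcal X}$ has a mark function if and only if $\mathcal X$ has one.

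Fix $T$. By (H3) and (8), the paths $\bar Y^N$ are tight in $D(\bar I)$. So $(\bar X^N,\bar Y^N)\Rightarrow(\bar X,\bar Y)$ along a subsequence, and Theorem 1 applies. Since $T$ is arbitrary, part (a) proves the assertion about left limits.

### 6.2 Sufficiency of (U)

By Theorem 1(b), it suffices to control the population at times read off from the sampled lineage.

**Lemma 7.** *Assume (U), and let $0<a<T$. Put*
$$\varepsilon(\delta)=\limsup_N\ \sup_S\ \mathbb E\,\Delta_\delta\big(X^N_{S(Y^N)}\big),$$
*where $S$ ranges over all Borel maps $D(I)\to[a,T]$. Then $\varepsilon(\delta)\to0$ as $\delta\downarrow0$.*

*Proof.* Fix $K>0$ and $0<\delta<h<a$. For $t\in[a,T]$, let $q(t)$ be the point $q\in h\mathbb N_0$ with $q+h\le t<q+2h$. It takes finitely many values.

For a path $z$, put
$$e_t(z)=\int d(z_t,w)\,\mathbb P_{t-\delta,z_{t-\delta}}(Z_t\in dw).$$
Then $\mathbb E_{q,u}e_t(Z)=v_\delta(q,u,t)$. Use (4) with $s=t-\delta$, and average over a random $g$ for which $g(x)$ has the law of $Z_t$ under $\mathbb P_{s,\kappa_s(x)}$. Actual lines are potential lines, so
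$$\Delta_\delta(X^N_t)\le\frac2N\sum_{\gamma'\in\Gamma_t}e_t(Z^{\gamma'}).\tag{13}$$

For $\gamma\in\Gamma_T$, write $S_\gamma=S(Z^\gamma_{\cdot\wedge T})$. Since $\Delta_\delta(X^N_t)\le1$,
$$\mathbb E\Delta_\delta(X^N_{S(Y^N)})\le\frac{C_T}K+\mathbb E\Big[\mathbf 1_{\{|\Gamma_T|\le KN\}}\frac1N\sum_{\gamma\in\Gamma_T}\mathbb E\big[\Delta_\delta(X^N_{S_\gamma})\mid G\big]\Big].\tag{14}$$
Fix $G$ and $\gamma$, and split the sum (13) at $t=S_\gamma$ into two parts.

*Lines that agree with $\gamma$ on $[0,q(S_\gamma)]$.* They contribute at most $2B_{q(S_\gamma),S_\gamma}$. By (F1), the conditional law $Q$ of $S_\gamma$ depends on neither $G$ nor $\gamma$. So the conditional mean of this contribution is at most $2\int B_{q(t),t}\,Q(dt)$.

*The other lines.* Fix a value $q$, condition on $G$, $\mathcal F_q$ and the whole path $Z^\gamma$, and work on the event $\{q(S_\gamma)=q\}$. The time $S_\gamma$ is now fixed. A line $\gamma'$ that has separated from $\gamma$ by time $q$ still evolves after $q$ with law $\mathbb P_{q,Z_q^{\gamma'}}$. So the conditional mean of this contribution is at most $2\sup_{t\in[q,T]}W^q_t$, where
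$$W^q_t=\frac1N\sum_{\gamma'\in\Gamma_t}\ \sup_{s\in[q+h,T]}v_\delta(q,Z^{\gamma'}_q,s).$$

Neither bound depends on $\gamma$. Insert them into (14), using $\Delta_\delta\le1$ and Jensen's inequality for $x\mapsto1\wedge x$:
$$\mathbb E\Delta_\delta(X^N_{S(Y^N)})\le\frac{C_T}K+2K\sup_{0\le t-s\le2h}\mathbb EB_{s,t}+2K\sum_q\mathbb E\Big[1\wedge\sup_{t\in[q,T]}W^q_t\Big].$$
The right side does not depend on $S$. By (F1),
$$\mathbb EW^q_q\le C_T\,\mathbb E\sup_{s\in[q+h,T]}v_\delta(q,Z_q,s).$$
By (U) and (F2), the last term above therefore vanishes as $N\to\infty$ and then $\delta\downarrow0$. Next let $h\downarrow0$, using (9) and (H1). Finally let $K\to\infty$. ∎

Let $0<a<b<T$ and $0<h<T-b$. For continuous $S:D(\bar I)\to[a,b]$, weak convergence gives
$$\mathbb E\,\frac1h\int_0^h\Delta_\delta\big(\bar X_{S(\bar Y)+s}\big)\,ds\le\varepsilon(\delta).$$
Every Borel map $S:D(\bar I)\to[a,b]$ is a limit of continuous ones, almost everywhere under the law of $\bar Y$. The integral is continuous in the value of $S$, so the inequality extends to Borel $S$.

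Let $h\downarrow0$, using right-continuity, and then let $\delta\downarrow0$. We find that $\bar X_{S(\bar Y)}$ a.s. has a mark function.

Countably many such maps $S$ exhaust the jump times of $\bar Y$ in $(0,T)$. By Theorem 1(b), $\bar X$ a.s. has a mark function at all times in $(0,T)$, and hence so does $X$. As $T$ is arbitrary, (U) is sufficient.

### 6.3 Necessity of (U)

Assume that $X$ a.s. has a mark function at all positive times. By Section 6.1 and Proposition 6, condition (3) holds.

Fix $0\le q<q'\le T$, $\rho>0$, $0<\delta<\theta<q'-q$, and a Borel map $S:I\to[q',T]$. By (12), it suffices to bound $\mathbb Ev_\delta(q,Z_q,S(Z_q))$ uniformly in $S$.

**Two relatives.** Let $\gamma$ be the default line of a uniform individual at time $T$. Put $\sigma=S(Z^\gamma_q)$ and $x=\gamma(\sigma)$. By (F1), $Z^\gamma$, and hence $\sigma$, is independent of $(G,\gamma)$.

Choose $y$ uniformly among the individuals at time $\sigma$ that have the same default ancestor as $x$ at time $\sigma-\theta$. Let $\gamma'$ be the default line of $y$. Let $\sigma-\ell$ be the time at which $\gamma$ and $\gamma'$ separate, with $\ell=0$ if $x=y$. Then $\ell<\theta$, and
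$$\mathbb E\big[d(Z^\gamma_\sigma,Z^{\gamma'}_\sigma)\ \big|\ G,\gamma,y,Z^\gamma_q\big]=v_\ell(q,Z^\gamma_q,\sigma).\tag{15}$$

Let $H$ be the event that $\gamma$ is never hit in $(0,T]$. It is independent of $Z^\gamma$, and $\mathbb P(H)\ge c_T$. Call an individual at time $q$ *large* if it has at least $\rho N$ default descendants at time $q'$. Let $L$ be the union of the events
$$\{\ell<\delta\},\qquad\{\gamma'\text{ is hit in }(\sigma-\theta,\sigma]\},\qquad\{\gamma(q)\text{ is not large}\}.$$

**The probability of $L$.** By independence, we may estimate these three events with $\sigma$ replaced by a deterministic time $t$. For any $\rho'>0$, the first has probability
$$\mathbb E\big[f_{t-\delta,t}/f_{t-\theta,t}\big]\le\mathbb P(f_{t-\theta,t}<\rho')+\mathbb Ef_{t-\delta,t}/\rho',$$
where both fractions refer to the same sampled individual. The second has probability at most $\alpha(\theta+1/\lambda_N)$, because $y$ is uniform given $\mathcal F_t$. The third has probability $\mathbb P(f_{q,q'}<\rho)$. By (H1),
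$$\limsup_{\delta\downarrow0}\limsup_N\sup_S\mathbb P(L)\le\alpha\theta+\limsup_N\mathbb P(f_{q,q'}<\rho).\tag{16}$$

**The types on $H\setminus L$.** On this event both lines are actual up to time $\sigma$, and $r_\sigma(x,y)\le2\theta$. Therefore
$$d(Z^\gamma_\sigma,Z^{\gamma'}_\sigma)\le2\varphi_{4\theta}(x,y),$$
with $\varphi_{4\theta}$ evaluated in the actual population at time $\sigma$.

For $z\in[N]$, let $\sigma_z$ be the value of $S$ at the time-$q$ type on the default line of the time-$q$ individual $z$. This time is $\mathcal F_q$-measurable and at least $q'$. Choose $y_z$ from $\gamma(\sigma_z)$ in the way $y$ was chosen from $x$. We may take $y=y_{\gamma(q)}$.

Given $\mathcal F_{\sigma_z}$, both $\gamma(\sigma_z)$ and $y_z$ are uniform, by (F3). Their joint conditional law is thus a self-coupling, and
$$\mathbb E\big[\varphi_{4\theta}(\gamma(\sigma_z),y_z)\mid\mathcal F_{\sigma_z}\big]\le\Delta_{4\theta}(X^N_{\sigma_z}).$$
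The event that $z$ is large belongs to $\mathcal F_{\sigma_z}$, and at most $1/\rho$ individuals are large. Summing over the large $z$ gives
$$\mathbb E\big[d(Z^\gamma_\sigma,Z^{\gamma'}_\sigma);\,H\setminus L\big]\le\frac2\rho\,\mathbb E\sup_{t\in[q',T]}\Delta_{4\theta}(X^N_t).$$

**Conclusion.** The event $H\setminus L$ is measurable with respect to the conditioning in (15), and $\ell\ge\delta$ on it. By (11),
$$c_T\,\mathbb Ev_\delta(q,Z_q,S(Z_q))\le\mathbb E\big[v_\delta(q,Z^\gamma_q,\sigma);H\big]\le\mathbb P(L)+\frac4\rho\,\mathbb E\sup_{t\in[q',T]}\Delta_{4\theta}(X^N_t).$$
Take the supremum over $S$. Then let $N\to\infty$, $\delta\downarrow0$, $\theta\downarrow0$ and $\rho\downarrow0$, in this order. By (16), (3) and (H1), the right side tends to zero. This proves (U). ∎

## 7. Proofs of Corollary 3 and Theorem 4

### Corollary 3

Condition (H3) holds because $Z$ is càdlàg.

For every 1-Lipschitz function $F:I\to\mathbb R$,
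$$\mathbb E_{q,u}\Big|F(Z_t)-\mathbb E_{q,u}\big[F(Z_t)\mid Z_s,\ s\le t-\delta\big]\Big|\le v_\delta(q,u,t).$$
If (U) holds, Fatou's lemma gives $\liminf_k\sup_{t\in[q',T]}v_{1/k}(q,u,t)=0$ for almost every $u$, simultaneously for all rational $q',T$ with $q<q'\le T$. Taking $F=d(\cdot,u_j)$ for a dense sequence $(u_j)$ proves (U\*).

Conversely, fix $q$ and a point $u$ as in (U\*). By bounded convergence, it suffices to show that $\sup_{t\in[q',T]}v_\delta(q,u,t)\to0$. By compactness, it suffices to show that $v_{\delta_k}(q,u,t_k)\to0$ whenever $\delta_k\to0$ and $t_k\to t>q$. Passing to subsequences leaves two cases.

* Suppose $t_k<t$ for all $k$, or $t_k-\delta_k\ge t$ for all $k$. Then $d(Z_{t_k},Z_{t_k-\delta_k})\to0$, and (10) applies with $\zeta=Z_{t_k-\delta_k}$.
* Suppose $t_k-\delta_k<t\le t_k$ for all $k$. By (U\*), for every $\varepsilon>0$ there are $s<t$ and a function $\zeta$ of the path up to time $s$ with $\mathbb E_{q,u}d(Z_t,\zeta)<\varepsilon$. Eventually $t_k-\delta_k\ge s$, and $Z_{t_k}\to Z_t$. So (10) gives $\limsup_kv_{\delta_k}(q,u,t_k)\le2\varepsilon$. ∎

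### Theorem 4(a)

That (A) implies (H3) is Aldous' theorem; see [1] and [12, Theorem 16.11]. For $S$ as in (12) and $\delta<q'-q$, the time $\tau=S(Z_q)-\delta$ is a stopping time. By (10),
$$\mathbb Ev_\delta(q,Z_q,S(Z_q))\le2\,\mathbb Ed(Z_\tau,Z_{\tau+\delta}).$$
Thus (A) implies (U). ∎

### Theorem 4(b)

We use Jakubowski's criterion [11, Theorem 3.1] on the closed subspace of $\mathbb M$ with total mass one. It requires compact containment, together with tightness of $\Phi(X^N)$ for all $\Phi$ in a separating family of continuous functions that is closed under addition.

**Compact containment.** By [2, Theorem 3], in the form given in [14, Proposition 2.4], a family of spaces of mass one is relatively compact if the following holds. For each $\varepsilon>0$ there are $K<\infty$ and a compact $C\subset I$ such that, in every member of the family:

* the mass with marks outside $C$ is at most $\varepsilon$;
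* some set of mass at least $1-\varepsilon$ has diameter at most $K$ and is covered by $K$ balls of radius $\varepsilon$.

It suffices to find, for given $\varepsilon$ and $T$, a choice of $K$ and $C$ that works for all $t\le T$ with probability at least $1-\varepsilon$, for all large $N$. One then enlarges $K$ and $C$ to cover the finitely many other $N$, and intersects over the values $\varepsilon2^{-j}$.

For the marks, count the lines in $\Gamma_t$ whose type path has first exit time from $C$ at most $t$, and divide by $N$. As in (F2), this is a submartingale. Its mean at time $T$ is at most $C_T$ times the corresponding exit probability for $Z^N$. Doob's inequality and tightness of $(Z^N)$ give the required $C$.

For the distances, we use a consequence of (F2). If $A$ is an $\mathcal F_s$-measurable set of individuals at time $s$, its descendants ever exceed a fraction $\varepsilon'$ during $[s,T]$ with probability at most $C_T\mathbb E|A|/(\varepsilon'N)$. We may therefore discard the descendants of a fixed finite number of sets, provided their expected frequencies can be made arbitrarily small. Put $h=\varepsilon/8$ and discard the following sets.

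* By tightness of $(X^N_0)$, discard a set at time $0$ so that the rest has bounded diameter and is covered by a bounded number of sets of diameter at most $\varepsilon/4$. The remaining population then has bounded diameter up to time $T$. For $t\le2h$ it is covered by a bounded number of sets of diameter less than $\varepsilon$.
* For each $q\in h\mathbb N_0\cap[0,T]$, discard those individuals at time $q+h'$ whose default line is hit in $(q,q+h']$, or whose default family from time $q$ has fewer than $\rho N$ members. Here $h'<h$. Their expected frequency is at most $\alpha(h'+1/\lambda_N)+\mathbb P(f_{q,q+h'}<\rho)$. By (H1), this is arbitrarily small if we choose first $h'$ and then $\rho$ small.

For $t\in[q+h,q+2h]$, the remaining individuals descend from at most $1/\rho$ individuals at time $q$. They are therefore covered by $1/\rho$ sets of diameter at most $4h<\varepsilon$. This proves compact containment.

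**Tightness of polynomials.** Let $\Phi(\mathcal X)=\int\psi\,d\mu^{\otimes k}$, where $\psi$ is a bounded Lipschitz function of the distances and marks of $k$ points. These functions are continuous and form a separating algebra [2].

Let $\tau\le T$ be a finitely valued stopping time, and let $0\le h\le\delta\le1$. Sample $k$ individuals independently at time $\tau+h$. Consider the event that their default ancestors at time $\tau$ are distinct and that none of their default lines is hit in $(\tau,\tau+h]$. Given $\mathcal F_\tau$, it fails with probability at most
$$k^2\sup_{0\le t-s\le\delta}\mathbb Ef_{s,t}+k\alpha(\delta+1/\lambda_N).$$
On this event, the ancestors form a uniform $k$-tuple of distinct individuals, and their distances have grown by $2h$.

By (F2), the mean type displacement along a sampled actual line during $[\tau,\tau+h]$ is at most
$$\mathbb E\,\frac1N\sum_{\gamma\in\Gamma_{T+1}}d(Z^\gamma_\tau,Z^\gamma_{\tau+h}).$$
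Given $G$, the time $\tau$ is a stopping time of a filtration in which $Z^\gamma$ is Markov. By backward induction, the optimal stopping value of the reward $(s,u)\mapsto\mathbb E_{s,u}d(u,Z_{s+h})$ on a finite set of times is the same for all such filtrations. Hence the last display is at most $C_{T+1}$ times the supremum in (A).

These bounds show that
$$\lim_{\delta\downarrow0}\limsup_N\sup_{\tau,h}\mathbb E\Big|\mathbb E\big[\Phi(X^N_{\tau+h})\mid\mathcal F_\tau\big]-\Phi(X^N_\tau)\Big|=0 .$$
The same holds for $\Phi^2$. The identity $(b-a)^2=(b^2-a^2)-2a(b-a)$ now gives Aldous' condition for the bounded processes $\Phi(X^N)$. They are therefore tight. ∎

## 8. Two examples

**Persistence cannot be dropped from Theorem 1.** Take two individuals of weight $1/2$, with types $0$ and $1$. At each time $k/n$, replace them by two children of the type-$0$ individual, again with types $0$ and $1$. Their genealogical distance is at most $2/n$.

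The sampled lineage converges, since it has at most one jump, located near $T$. The limit $X$ is constant, equal to a single point carrying both marks. It never has a mark function.

**Mark functions at each fixed time do not give mark functions at all times.** Take the neutral Moran model with $I=[1,2]\times\{0,1\}$. An individual of type $(\sigma,c)$ keeps $\sigma$ forever, and at time $\sigma$ it replaces $c$ by a fair coin toss. Start all individuals at distance zero with type $(\sigma,0)$, where $\sigma$ is a common uniform variable on $[1,2]$. The mutation process then has no fixed time of discontinuity.

Before and after $\sigma$, the process $X^N$ is a Moran model without mutation, with jumps of size $O(1/N)$. Theorem 4(b), applied to the two pieces, shows that $(X^N)$ is tight and that any limit $X$ can jump only at $\sigma$.

For each fixed $t>0$, we thus have $X_t=X_{t-}\in\mathbb M^{\rm fct}$ almost surely. However, (U\*) fails at $t=\sigma$. By Theorem 2, $X$ has an exceptional time with positive probability.

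If the coin toss is replaced by the deterministic flip $c\mapsto1-c$, then (U\*) holds although (A) fails. So the exact condition (U) is strictly weaker than Aldous' condition.
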